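# On Shelah's answer to Monk's question

Claude

*Autonomous unpublished manuscript*

## Annotated Content

§1 Introduction

§2 Algebraic densities omitted by a generic Boolean algebra

[One elementary submodel gives a covering claim at singular cardinals (2.1). We then recall Shelah's forcing (2.2), check its elementary properties (2.3, 2.4) and amalgamate finitely many copies of a condition (2.5). The theorem is 2.6, proved without G.C.H. Its main clause says that no subalgebra has singular algebraic density of cofinality $>\mu$. This follows from 2.1 and 2.5 by a single density argument.]

## §1 Introduction

Monk asked whether every infinite cardinal $\theta\le\pi(B)$ is the algebraic density of a subalgebra of the Boolean algebra $B$. Shelah [Sh:479, 2.9] showed that consistently it is not. Given $\mu=\mu^{<\mu}<\lambda$, he forced an algebra for which the omitted $\theta\le\lambda$ are exactly the singular cardinals of cofinality $>\mu$. We give a shorter proof of all the clauses of that theorem, for the same forcing. We do not need G.C.H., which is assumed there for convenience.

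The difficulty is to omit a singular $\chi$. The proof in [Sh:479] extracts from a counterexample a sequence of regular cardinals cofinal in $\chi$, each carrying a complete filter. It applies an imported $\Delta$-system lemma for filters, [Sh:513, 6.1], to each of them. It then applies that lemma again, to the club filter on $\mathrm{cf}(\chi)$, and aligns the resulting systems. The filter method reappears in [RoSh:651]; we know of no other proof of the theorem.

Here all this is replaced by 2.1, which is proved directly. A Boolean term mentions finitely many ordinals. A model of size $\mu$ sorts $\chi$ such tuples into $\mu$ classes, each cofinal in a finite product of ordinals. These ordinals have cofinality $\le\chi$, hence $<\chi$, since $\chi$ is singular. So fewer than $\chi$ of the terms dominate all the others, and amalgamation makes the subalgebra they generate dense in the original set.

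The forcing and the facts in 2.3 and 2.4 are Shelah's. Claim 2.5 is a variant of [Sh:479, 2.8], from which we take the alternating Boolean combination, the pigeonhole step and the idea of a minimal truncation. Our version orders only the finitely many coordinates occurring in the term, which is why a finite product suffices in 2.1. Obtaining the root of a $\Delta$-system as a trace on an elementary submodel is folklore (see [So, §4]). Passing to the next ordinal of a model is a standard device of pcf theory, and 2.1 is a relative of [Sh:513, 6.1]. A similar passage from cofinal sets to dense sets, for a generic left-separated space, occurs in [JuSh:795, 2.3].

**1.1 Notation.** For subsets $X,Y$ of a Boolean algebra $B$, we call $X$ *dense in* $Y$ if every non-zero member of $Y$ lies above a non-zero member of $X$. The *algebraic density* $\pi(B)$ is the least size of a subset of $B$ dense in $B$. We write $B^+$ for $B\setminus\{0\}$, $\langle X\rangle$ for the subalgebra generated by $X$, and $B\restriction c$ for the relative algebra below $c$.

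A *term over* a set $w$ of ordinals is a Boolean term in the variables $x_\alpha$, $\alpha\in w$. For a set $f$ of ordinals, $f\models a$ means that the term $a$ is true when exactly the $x_\alpha$ with $\alpha\in f$ are true. The *initial segments* of $f$ are the sets $f\cap\gamma$ for ordinals $\gamma$. We give $\mathcal P(w)$ the compact topology of $2^w$, and put $E\restriction w=\{f\cap w:f\in E\}$ for a family of sets $E$.

Tuples of ordinals are compared coordinatewise. In forcing, $p\le q$ means that $q$ is stronger. Throughout, $\mu$ and $\lambda$ are infinite cardinals with $\mu=\mu^{<\mu}<\lambda$. In particular $\mu$ is regular.

## §2 Algebraic densities omitted by a generic Boolean algebra

**2.1 Claim.** *Let $\mu<\mathrm{cf}(\chi)<\chi$, $n<\omega$ and $|S|\le\chi$. For $s\in S$ let $w_s\in[\lambda]^{<\mu}$ and $\bar\alpha_s=\langle\alpha_{s,i}:i<n\rangle\in{}^n\lambda$.*

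*Then some $T\subseteq S$ of size $<\chi$ has the following property. For each $s\in S$ there is $u\subseteq w_s$ such that, for every $X\in[\lambda]^{<\mu}$, we can find $t_1,t_2,\ldots\in T$ satisfying:*

- (a) *$\bar\alpha_s\le\bar\alpha_{t_1}\le\bar\alpha_{t_2}\le\cdots$;*
- (b) *for each $\ell$ there is an order isomorphism of $w_s$ onto $w_{t_\ell}$ which is the identity on $u$;*
- (c) *the sets $X,\ w_{t_1}\setminus u,\ w_{t_2}\setminus u,\ldots$ are pairwise disjoint.*

*Proof.* Let $\Omega$ be a large regular cardinal. As $\mu^{<\mu}=\mu$, there is $M\prec(H(\Omega),\in)$ of size $\mu$ which is closed under sequences of length $<\mu$, includes $\mu+1$, and contains $\lambda$, $\chi$ and $\langle w_s,\bar\alpha_s:s\in S\rangle$. Put
$$T=\bigcup\{Y\in M:Y\subseteq S,\ |Y|<\chi\}.$$
Since $\mu<\mathrm{cf}(\chi)$, we have $|T|<\chi$.

Fix $s\in S$. Let $u=w_s\cap M$, let $\delta_i$ be the least ordinal of $M$ strictly above $\alpha_{s,i}$, and let $P=\prod_{i<n}\delta_i$. Let $C$ be the set of $t\in S$ such that $\bar\alpha_t\in P$ and some order isomorphism of $w_s$ onto $w_t$ is the identity on $u$. The last requirement depends on $s$ only through the function $\langle\mathrm{otp}(w_s\cap\alpha):\alpha\in u\cup\{\lambda\}\rangle$. Hence the closure of $M$ gives $u,P,C\in M$. Clearly $s\in C$. Now:

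$(*)$ For all $\bar\beta\in P$ and $X\in[\lambda]^{<\mu}$ there is $t\in C$ with $\bar\beta\le\bar\alpha_t$ and $w_t\cap X\subseteq u$.

Otherwise there is a counterexample $(\bar\beta,X)$ in $M$. But then $X\subseteq M$, and $\bar\beta\le\bar\alpha_s$ by the choice of the $\delta_i$, so $t=s$ works for this pair.

By $(*)$, the set $\{\alpha_{t,i}:t\in C\}$ is cofinal in $\delta_i$. So $\mathrm{cf}(\delta_i)\le\chi$, and since $\chi$ is singular, $\mathrm{cf}(\delta_i)<\chi$. As $n$ is finite, $P$ has a cofinal subset $P_0$ of size $<\chi$.

For each $\bar\beta\in P_0$, use $(*)$ recursively to choose a $\mu$-sequence of members $t$ of $C$ with $\bar\beta\le\bar\alpha_t$ and with the sets $w_t\setminus u$ pairwise disjoint. Any $X$ of size $<\mu$ misses one of these sets. Thus $(*)$ stays true when $C$ is replaced by a suitable $Y\subseteq C$ of size at most $|P_0|\cdot\mu<\chi$. By elementarity there is such a $Y$ in $M$, and then $Y\subseteq T$.

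Given $X$, put $t_0=s$. Choose $t_{\ell+1}\in Y$ by applying $(*)$ to $\bar\alpha_{t_\ell}$ and $X\cup w_{t_0}\cup\dots\cup w_{t_\ell}$. $\square_{2.1}$

The next definition is [Sh:479, 2.5], with sets in place of characteristic functions and without the degenerate pair $(\emptyset,\emptyset)$.

**2.2 Definition.** 1) A member of $Q=Q_{\lambda,\mu}$ is a pair $p=(w^p,F^p)$, where $w^p\in[\lambda]^{<\mu}$ and $F^p$ is a non-empty family of fewer than $\mu$ sets, closed under initial segments, with union $w^p$. Let $K^p$ be the closure of $F^p$ in $\mathcal P(w^p)$.

2) $p\le q$ means that $w^p\subseteq w^q$ and $F^p\subseteq F^q\restriction w^p\subseteq K^p$.

3) $B[p]$ is the Boolean algebra of terms over $w^p$, two terms being identified when the same members of $F^p$ satisfy them. Using $K^p$ instead of $F^p$ gives the same algebra, as terms define clopen sets. For a generic $G\subseteq Q$ let $B[G]=\bigcup_{p\in G}B[p]$; see 2.3(1).

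4) A *marked condition* is a pair $(p,a)$, where $a$ is a term over $w^p$ which is non-zero in $B[p]$. A strictly increasing $h:w^p\to\lambda$ carries it to a marked condition $(h(p),h(a))$, which we call *isomorphic* to $(p,a)$.

**2.3 Claim.** *1) $K^p$ is closed under initial segments. If $p\le q$ then $K^q\restriction w^p=K^p$. Consequently $\le$ is transitive, and $B[p]$ is a subalgebra of $B[q]$ when $p\le q$.*

*2) If $\emptyset\ne E\subseteq[\lambda]^{<\mu}$ and $|E|<\mu$, then*
$$[E]=\Big(\bigcup E,\ \{f\cap\gamma:f\in E,\ \gamma\le\lambda\}\Big)$$
*is a condition. It extends every $p$ such that $F^p\subseteq E\restriction w^p\subseteq K^p$.*

*3) For $f\in F^p$ and $\beta\in\lambda\setminus w^p$, the condition $p(f,\beta)=[F^p\cup\{f\cup\{\beta\}\}]$ extends $p$. In its algebra:*

- (a) *$x_\beta\neq0$, and for $\gamma\in w^p$ we have $x_\beta\wedge x_\gamma\ne0$ iff $\gamma\in f$;*
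- (b) *$x_\beta\le a$ for every term $a$ over $w^p\cap\beta$ with $f\models a$.*

*Proof.* Part (1) holds because intersection with a fixed set is a continuous map and $K^q$ is compact. Part (2) follows from (1) and the regularity of $\mu$. For (3), use (2) and note that the members of the new family which contain $\beta$ are the sets $(f\cap\gamma)\cup\{\beta\}$ with $\gamma>\beta$. $\square_{2.3}$

**2.4 Claim.** *1) $Q$ is $\mu$-complete: every increasing sequence of length $<\mu$ has an upper bound.*

*2) $|Q|=\lambda^{<\mu}$, and there are at most $\mu$ isomorphism types of marked conditions.*

*3) Given marked conditions $(p_\xi,a_\xi)$ for $\xi<\mu^+$, there are $\xi\ne\eta$ and $q\ge p_\xi,p_\eta$ with $a_\xi\wedge a_\eta\ne0$ in $B[q]$. In particular $Q$ has the $\mu^+$-c.c.*

*Proof.* 1) Let $\langle p_\zeta:\zeta<\delta\rangle$ be increasing, $0<\delta<\mu$, and let $w=\bigcup_\zeta w^{p_\zeta}$. For $\zeta<\delta$ and $f\in F^{p_\zeta}$, the sets
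$$\{g\subseteq w:\ g\cap w^{p_\zeta}=f,\ \ g\cap w^{p_\xi}\in K^{p_\xi}\}\qquad(\zeta\le\xi<\delta)$$
are non-empty, closed and decreasing. Choose $g_{\zeta,f}$ in their intersection. If $E$ is the family of all the $g_{\zeta,f}$, then $[E]$ is an upper bound by 2.3(1),(2).

2) Each $w\in[\lambda]^{<\mu}$ is the first component of at least one condition, namely $[\{w\}]$, and of at most $(2^{|w|})^{<\mu}\le\mu$ conditions. There are at most $\mu$ terms over $w$. Finally, every marked condition is isomorphic to one with $w^p$ an ordinal $<\mu$.

3) By the $\Delta$-system lemma we may assume that the $w^{p_\xi}$ form a $\Delta$-system. There are at most $\mu$ isomorphism types and at most $\mu$ possibilities for the position of the root. So for some $\xi\ne\eta$ there is an isomorphism $h$ from $(p_\xi,a_\xi)$ to $(p_\eta,a_\eta)$ which is the identity on the root. Take $q=[\{f\cup h[f]:f\in F^{p_\xi}\}]$. It extends both conditions by 2.3(2), and $f\models a_\xi$ implies $f\cup h[f]\models a_\xi\wedge a_\eta$. $\square_{2.4}$

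**2.5 Claim.** *Let $(p,a)$ be a marked condition, $e$ the set of indices of the variables of $a$, and $m=|e|+2$. Let $p\le r$ and $u\subseteq w^p$. Suppose that $h_1,\dots,h_m:w^p\to\lambda$ are strictly increasing, are the identity on $u$, and satisfy:*

- (a) *$\alpha\le h_1(\alpha)\le\dots\le h_m(\alpha)$ for $\alpha\in e$;*
- (b) *the sets $w^r,\ h_1[w^p\setminus u],\dots,h_m[w^p\setminus u]$ are pairwise disjoint.*

*Then there are $q\ge r,h_1(p),\dots,h_m(p)$ and a Boolean combination $b$ of the terms $a_\ell=h_\ell(a)$ such that $0<b\le a$ in $B[q]$.*

*Proof.* Call a set *admissible* if it has the form
$$k\cup h_1[f_1]\cup\dots\cup h_m[f_m],$$
where $k\in K^r$ and $f_1,\dots,f_m\in K^p$ all have the same trace on $u$. By (b), its trace on $w^r$ is $k$ and its trace on $h_\ell[w^p]$ is $h_\ell[f_\ell]$.

For $k\in F^r$, let $k^*$ be the admissible set obtained by taking every $f_\ell=k\cap w^p$. Let $E=\{k^*:k\in F^r\}$. By 2.3(2), the condition $[E]$ extends $r$ and all the $h_\ell(p)$. So does $[E\cup\{z\}]$ for any admissible $z$.

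*First Case: for $f\in K^p$, whether $f\models a$ depends only on $f\cap u$.*

Let $q=[E]$ and $b=a_1$. For $g\in F^q$, the sets $g\cap w^p$ and $h_1^{-1}[g]$ belong to $K^p$ and agree on $u$. Hence $b=a\neq0$ in $B[q]$.

*Second Case: otherwise.*

Let $b=a_1\wedge\neg a_2\wedge a_3\wedge\cdots$, with $m$ factors of alternating sign. By the case assumption there are $f_1,\dots,f_m\in K^p$, agreeing on $u$, such that
$$y=h_1[f_1]\cup\dots\cup h_m[f_m]\models b.$$
By 2.3(1), every initial segment of $y$ is again a union of this form. So we may assume that no proper initial segment of $y$ satisfies $b$. Using 2.3(1) again, choose $k_0\in K^r$ with $k_0\cap w^p=f_1$. Then $z=k_0\cup y$ is admissible; let $q=[E\cup\{z\}]$. As $z\models b$, we have $b\ne0$ in $B[q]$. To see that $b\le a$, consider the two kinds of members of $F^q$.

No set $k^*\cap\gamma$ satisfies $b$. Indeed, the $|e|+2$ sets $e_\ell=\{\alpha\in e:h_\ell(\alpha)<\gamma\}$ decrease with $\ell$, so two consecutive ones are equal. Now $k^*\cap\gamma\models a_\ell$ iff $k\cap e_\ell\models a$. So two consecutive $a_\ell$ get the same truth value, and $b$ fails.

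If $z\cap\gamma\models b$, then $y\cap\gamma\models b$, and so $y\subseteq\gamma$. Every $\alpha\in z\cap e=f_1\cap e$ satisfies $\alpha\le h_1(\alpha)\in y$, hence $\alpha<\gamma$. Thus $z\cap\gamma$ agrees with $f_1$ on $e$. Since $y\models a_1$, we have $f_1\models a$, and therefore $z\cap\gamma\models a$. $\square_{2.5}$

**2.6 Theorem** (Shelah). *Let $\aleph_0\le\mu=\mu^{<\mu}<\lambda$ and let $G\subseteq Q=Q_{\lambda,\mu}$ be generic over $V$.*

*1) $Q$ is $\mu$-complete and has the $\mu^+$-c.c., so no cardinal or cofinality is changed.*

*2) $|Q|=\lambda^{<\mu}$, and in $V[G]$ we have $2^\nu=(\lambda^\nu)^V$ for every cardinal $\nu\ge\mu$.*

*3) In $V[G]$, the Boolean algebra $B=B[G]$ has size $\lambda$. Moreover, with $\theta$ ranging over the infinite cardinals $\le\lambda$:*

- (a) *every regular $\theta$ is the algebraic density of a subalgebra of $B$;*
- (b) *no $\theta$ with $\mu<\mathrm{cf}(\theta)<\theta$ is the algebraic density of a subalgebra of $B$;*
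- (c) *$B^+$ has a pairwise disjoint subset of size $\mu$, and none of size $\mu^+$;*
- (d) *for every $c\in B^+$, clauses (a), (b), (c) and (e) hold for $B\restriction c$;*
- (e) *every $\theta$ with $\mathrm{cf}(\theta)\le\mu$ is the algebraic density of a subalgebra of $B$;*
- (f) *for $\alpha<\lambda$, the set $\{x_\beta:\alpha\le\beta<\alpha+\mu\}\subseteq B^+$ is dense in $B_\alpha=\langle\{x_\beta:\beta<\alpha\}\rangle$.*

**2.6A Remark.** 1) In [Sh:479], clause (f) has the longer interval $[\alpha,\alpha+\mu^+)$.

2) For Monk's question take $\mu=\aleph_0$ and $\lambda=\aleph_{\omega_1+1}$. Then $\pi(B)=\lambda$ by $(*)_1$ below, while no subalgebra has algebraic density $\aleph_{\omega_1}$.

*Proof of 2.6.* Part (1) and the value of $|Q|$ are in 2.4. By $\mu$-completeness and 2.3(3), every subset of $\lambda$ of size $<\mu$ in $V[G]$ lies in $V$ and is included in $w^p$ for some $p\in G$. In particular every $x_\alpha$ belongs to $B^+$.

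*Part (2).* Let $\alpha<\alpha'$ be in $w^p$. Choose $f\in F^p$ with $\alpha\in f\subseteq\alpha'$, and $\beta\in\mu\setminus w^p$. Then $p(f,\beta)$ forces that $x_\beta$ meets $x_\alpha$ but not $x_{\alpha'}$. By genericity, the sets $\{\beta<\mu:x_\beta\wedge x_\alpha\ne0\}$ for $\alpha<\lambda$ are distinct. Thus $|B|=\lambda\le2^\mu$ in $V[G]$, and so $2^\nu=(2^\mu)^\nu\ge(\lambda^\nu)^V$. Conversely, by the chain condition, $V$ has at most $(|Q|^\mu)^\nu=\lambda^\nu$ nice names for subsets of $\nu$.

*Part (3).* Fix $c\in B^+$. We prove (a), (b), (c) and (e) for $B\restriction c$. This gives (d), and $c=1$ gives these clauses for $B$.

*Clause (b).* Suppose that $\mu<\mathrm{cf}(\chi)<\chi$ and that $A$ is a subalgebra of $B\restriction c$ with a dense subset $Y=\{y_\xi:\xi<\chi\}\subseteq A^+$. We show that $\pi(A)<\chi$.

Take a name for this enumeration, and $p_*\in G$ forcing that all $\dot y_\xi$ are non-zero members of the generic algebra. Work in $V$. For each $\xi$ choose a maximal antichain of conditions $p\ge p_*$, each equipped with a term $a$ over $w^p$ such that $p\Vdash\dot y_\xi=a$. Let $S$ be the set of all the resulting marked conditions $(p,a)$. By the chain condition, $|S|\le\chi$.

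Apply 2.1 to each isomorphism class in $S$, taking $w_{(p,a)}=w^p$ and letting $\bar\alpha_{(p,a)}$ list the indices of the variables of $a$ in increasing order. There are at most $\mu$ classes, so the union $T$ of the sets obtained has size $<\chi$.

Let $(p,a)\in S$ and $r\ge p$. With $X=w^r$, Claim 2.1 provides members $(h_\ell(p),h_\ell(a))$ of $T$ satisfying the assumptions of 2.5. The condition $q\geq r$ given by 2.5 forces that $\langle Z\rangle$ has a non-zero element below $a$, where
$$Z=\{a':(p',a')\in T\text{ for some }p'\in G\}.$$
Since $r\geq p$ was arbitrary, $p$ forces this too.

In $V[G]$, every member of $Y$ equals $a$ for some $(p,a)\in S$ with $p\in G$. So $\langle Z\rangle$ is dense in $Y$. As $Z\subseteq Y\subseteq A$, the set $\{b\wedge c:b\in\langle Z\rangle\}$ is included in $A$. It is dense in $A$ and has size $<\chi$, as required.

The remaining clauses rest on two facts.

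$(*)_1$ No $a\in B_\alpha^+$ lies below $x_\alpha$.

[Take $p\in G$ with $\alpha\in w^p$ and with $a$ a term over $w^p\cap\alpha$. If $f\in F^p$ satisfies $a$, then $f\cap\alpha$ satisfies $a\wedge\neg x_\alpha$.]

$(*)_2$ Let $\alpha<\lambda$, $a\in B_\alpha^+$, and let $v\subseteq[\alpha,\lambda)$ have size $<\mu$. Then for some $\beta\in[\alpha,\alpha+\mu)$ we have $x_\beta\le a$ and $x_\beta\wedge x_\gamma=0$ for all $\gamma\in v$.

[Take $p_0\in G$ with $v\subseteq w^{p_0}$ and with $a$ a term over $w^{p_0}\cap\alpha$. Given $p\ge p_0$, choose $f\in F^p$ satisfying $a$, and $\beta\in[\alpha,\alpha+\mu)\setminus w^p$. By 2.3(3), $p(f\cap\alpha,\beta)$ forces the conclusion. Now use genericity.]

*Clauses (f) and (c).* Clause (f) is $(*)_2$ with $v=\emptyset$. Applying $(*)_2$ recursively with $a=c$ gives $\mu$ pairwise disjoint generators below $c$. Suppose a condition forced a $\mu^+$-sequence in $B^+$ to be pairwise disjoint. Deciding each entry by an extension of that condition would give marked conditions contradicting 2.4(3).

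*Clause (a).* Let $c\in B_\alpha$ with $\alpha<\lambda$. The interval $[\alpha,\lambda)$ splits into $\lambda$ intervals of type $\mu$, and by (f) each contains some $\beta$ with $x_\beta\le c$. Choose an increasing sequence $\langle\beta_\xi:\xi<\theta\rangle$ of such ordinals, and let $A$ be the subalgebra of $B\restriction c$ generated by the $x_{\beta_\xi}$. As $\theta$ is regular, any subset of $A$ of size $<\theta$ is included in some $B_{\beta_\xi}$, so by $(*)_1$ it is not dense in $A$. Hence $\pi(A)=|A|=\theta$.

*Clause (e).* By (a) we may assume that $\theta$ is singular. Write $\theta=\sup_{i<\mathrm{cf}(\theta)}\theta_i$ with each $\theta_i<\theta$ infinite and regular. By (c) choose pairwise disjoint non-zero $c_i\le c$ for $i<\mathrm{cf}(\theta)$. By the proof of (a) choose subalgebras $A_i$ of $B\restriction c_i$ with $\pi(A_i)=|A_i|=\theta_i$. Let $A$ be the subalgebra of $B\restriction c$ generated by their union. Then $A\restriction c_i=A_i$, so $\theta_i\le\pi(A)\le|A|=\theta$ for every $i$. Thus $\pi(A)=\theta$. $\square_{2.6}$
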